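\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\emphdef}[1]{\textbf{\emph{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Morphing Graphs Among Obstacles\\ with a Constant Number of Bends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Suppose that two straight-line embeddings of a graph are isotopic in the
  plane minus a set of obstacles. It may be impossible to deform one into
  the other while keeping the edges straight, and deciding whether this is
  possible is NP-hard. Colin de Verdi\`ere and de Mesmay (2013) asked
  whether it always becomes possible once every edge has been split into a
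  constant number of segments.

  We prove that it does. The constant is absolute: it depends neither on
  the graph nor on the obstacles, which may form an arbitrary closed set.
  Thus, up to a bounded subdivision, topology is the only obstruction to
  morphing in any open subset of the plane.

  As a consequence, the existence of a morph among point obstacles can be
  decided in $O(n^{3/2}\log n)$ time as soon as a large enough constant
  number of bends per edge is allowed.
\end{abstract}

\section{Introduction}

A \emph{morph} between two straight-line embeddings of a graph is a
continuous motion of the vertices during which the edges remain straight and
never cross. In the plane, a morph exists whenever the two embeddings are
\emph{isotopic}, that is, whenever one can be deformed into the other with
edges that bend freely. Requiring straight edges therefore costs nothing.

This fails when the graph has to avoid obstacles. Think of a triangle drawn
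in a narrow triangular corridor, with one vertex at each turn. Moving every
vertex to the next turn gives an isotopic embedding, but no vertex can leave
its turn while the edges are straight. One extra vertex on each edge unlocks
this example. In general, however, the corridors may branch and wind, many
strands may share them, and vertices may have to travel far in different
directions. It is natural to expect that the number of extra vertices needed
on an edge grows with the size of the instance.

Colin de Verdi\`ere and de Mesmay~\cite{cm} gave an efficient test for
isotopy in the plane minus a finite set of points. In their conclusion, they
asked whether isotopic straight-line embeddings are always connected by a
morph after each edge has been split into two segments, or into some
constant number of segments. We show that a constant number is enough.

\subsection{Related Work}

The existence of morphs in the plane without obstacles is due to
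Cairns~\cite{cairns} for triangulations and to Thomassen~\cite{thomassen}
for general graphs; see also Bing and Starbird~\cite{bs}. Efficient
constructions were given by Floater and Gotsman~\cite{fg} and by Alamdari et
al.~\cite{alamdari}, and Lubiw and Petrick~\cite{lp} studied morphs with
bent edges. There are analogues on flat tori~\cite{celp} and on hyperbolic
surfaces~\cite{ll}. In all these results, the ambient space has no obstacle.

Firman et al.~\cite{firman} studied morphs among point obstacles and proved
that deciding their existence is NP-hard. We are not aware of any previous
bound, independent of the instance, on the number of bends that suffices to
realize an isotopy.

Such a bound cannot come from straightening the intermediate embeddings of
an arbitrary isotopy. Even without obstacles, embedding a planar graph with
prescribed vertex positions may require a linear number of bends on an edge,
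as shown by Pach and Wenger~\cite{pw}. The positions of the vertices have to
be chosen along with the edges.

\subsection{Our Results}

For an integer $c\ge1$, let $G^{(c)}$ be the graph obtained from $G$ by
replacing each edge with a path of $c$ edges. A \emphdef{$c$-morph} of $G$
is a continuous family of straight-line embeddings of $G^{(c)}$.

\begin{theorem}\label{T:main}
  There is an absolute constant $c$ with the following property. Let $U$ be
  an open subset of $\R^2$, and let $G_0$ and $G_1$ be straight-line
  embeddings of a finite graph $G$ in $U$. Then $G_0$ and $G_1$ are
  isotopic in $U$ if and only if they are connected by a $c$-morph in $U$.
  One can take $c=10^5$.
\end{theorem}

The graph need not be connected. The obstacles, which form the complement of
$U$, can be points, segments, polygons, or any closed set. Applying the
theorem to $G^{(k)}$ gives a version for polygonal embeddings.

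\begin{corollary}
  Two embeddings in $U$ with at most $k$ segments per edge are isotopic in
  $U$ if and only if they are connected by a $ck$-morph in $U$.
\end{corollary}

Combining Theorem~\ref{T:main} with the isotopy test
of~\cite[Theorem~2]{cm} gives the following, in contrast with the
NP-hardness of the same problem for $1$-morphs~\cite{firman}.

\begin{corollary}
  Given a finite set of point obstacles and two straight-line embeddings of
  a graph avoiding them, of total size $n$, one can decide in
  $O(n^{3/2}\log n)$ time whether they are connected by a $c$-morph that
  avoids the obstacles.
\end{corollary}

We have not tried to optimize $c$, and we do not decide whether $c=2$ works.
We also claim no running time for constructing the morph.

\subsection{Overview of the Techniques}

We may replace $U$ with a polygonal domain. We then cut this domain along
diagonals, called \emph{doors}, that are adapted to $G_0$
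(Section~\ref{S:doors}). Each edge of $G_0$ crosses a bounded number of
doors, and the resulting faces are so simple that any planar pattern can be
drawn in them with few bends. The construction starts from a spanning tree
of Asano et al.~\cite{asano}. It continues with a variant of Suri's window
partition~\cite{suri}, in which the edges of $G_0$ play the role of the
lines of sight.

Given such doors, bends can be controlled by counting crossings
(Section~\ref{S:morph}). If a deformation can be decomposed into transfers
through one door at a time, and every edge crosses boundedly many doors
throughout, then it can be carried out with boundedly many bends.

The remaining difficulty is that $G_1$ needs its own doors, and a single
edge of $G_1$ may cross very many doors of $G_0$. In Section~\ref{S:swap},
we keep the graph fixed and move the two systems of doors instead, by
exchanging the two sides of a bigon. This operation is classical (see, e.g.,
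Freedman, Hass, and Scott~\cite{fhs}). What matters here is that it
preserves, on each edge separately, the \emph{sum} of the numbers of
crossings with the two systems. The process ends with an embedding that is
adapted to both systems at once, and we morph $G_0$ and $G_1$ to it.

\section{Preliminaries}\label{S:prelim}

\subsection{Background}\label{S:background}

\paragraph*{The domain.}
A $c$-morph is an isotopy, so only one implication of Theorem~\ref{T:main}
needs a proof. An isotopy from $G_0$ to $G_1$ stays in a compact subset of
$U$. It therefore stays in the interior of a compact domain
$\Omega\subset U$ bounded by finitely many disjoint simple polygons. We
treat the components one at a time, so we assume that $\Omega$ is connected.
Let $P$ be the set of its vertices. After a perturbation of $\Omega$, no
three points of $P$ are collinear, and no vertex of $G_0$ or $G_1$ is on a
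line through two points of $P$. A \emphdef{diagonal} is a segment between
two points of $P$ whose relative interior lies in the interior of $\Omega$.

From now on, all arcs, embeddings, and homeomorphisms are piecewise linear,
and homeomorphisms of $\Omega$ are the identity on $\partial\Omega$. We do
not distinguish between parameterizations of an edge.
By~\cite[Section~4]{cm}, two isotopic piecewise-linear embeddings in the
interior of a compact orientable surface are related by a piecewise-linear
ambient isotopy. We apply this in a slightly smaller domain and taper the
isotopy off near $\partial\Omega$. This gives a homeomorphism $f$ of
$\Omega$, isotopic to the identity relative to $\partial\Omega$, with
$f(G_0)=G_1$.

\paragraph*{Drawings and morphs.}
A \emphdef{drawing} is an embedding of $G$ in the interior of $\Omega$. It
is a \emphdef{$k$-drawing} if each edge consists of at most $k$ segments.
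For $k<c$, a $k$-drawing becomes a straight-line embedding of $G^{(c)}$ once
spare vertices are inserted on its edges. Any two ways of inserting them are
connected by a $c$-morph. Indeed, a spare vertex can slide along a segment.
It can also take the place of the vertex at a bend while the latter moves on
to the next segment, the corner being cut inside a tiny disk. Hence
$c$-morphs between such drawings can be concatenated.

\paragraph*{Tangles.}
A \emphdef{tangle} in a disk $F$ is an embedded graph, possibly with loops
and multiple edges, that meets $\partial F$ only in some vertices of degree
one, called its \emphdef{ends}. Two tangles are \emphdef{equivalent} if a
homeomorphism of $F$ fixing $\partial F$ pointwise maps one to the other.
For given ends, the equivalence class depends only on the combinatorial map
formed by the tangle and $\partial F$, including the incidences between
faces and connected components~\cite[Section~2.2]{cm}.

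Our disks are often obtained by cutting $\Omega$ along segments. The two
copies of a cut are then regarded as distinct sides, even if they belong to
the same disk.

\subsection{Moves Inside a Convex Polygon}

We use two classical theorems. In both, the polygon may have vertices with
angle $\pi$.
\begin{itemize}
\item Take a simplicial triangulation of a disk in which no interior edge
  joins two boundary vertices, and place its boundary vertices, in order, at
  the vertices of a convex polygon. Then this placement extends to a
  straight-line triangulation of the polygon
  (Floater~\cite[Theorem~4.1]{floater}, extending Tutte's theorem).
\item Two straight-line triangulations of a convex polygon that are
  isomorphic, by an isomorphism fixing the boundary vertices, are connected
  by a morph fixing the boundary (Bloch, Connelly, and
  Henderson~\cite{bch}; see also~\cite{fg}).
\end{itemize}

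\begin{lemma}\label{L:straight}
  Every tangle in a convex polygon is equivalent to a tangle with at most
  three segments per edge.
\end{lemma}
\begin{proof}
  Subdivide each edge twice and add the boundary of the polygon. The result
  is a simple graph in which no interior edge joins two boundary vertices.
  Extend it to a topological simplicial triangulation in which every new
  edge has a new, interior endpoint, and apply Floater's theorem.
\end{proof}

We call this operation \emphdef{straightening} the tangle. Two drawings $D$
and $D'$ differ by a \emphdef{convex move} if there is a convex polygon
$Q\subseteq\Omega$, whose boundary meets $D$ in finitely many points, such
that $D'$ is the image of $D$ under a homeomorphism supported in $Q$.

\begin{lemma}\label{L:convex}
  If two $k$-drawings differ by a convex move, then they are connected by a
  $4k$-morph.
\end{lemma}
\begin{proof}
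  Each edge meets $\partial Q$ in at most $2k$ points, which are the same
  in both drawings. Subdivide it at these points. Then subdivide each
  resulting part just enough for both drawings to become straight-line
  embeddings of the same graph. This uses at most $2k+2(k-1)$ new vertices
  per edge. Let $H$ be the part of this graph that lies in $Q$, together
  with $\partial Q$. It suffices to extend the two embeddings of $H$ to
  isomorphic triangulations of $Q$ without subdividing any edge of $H$.
  This is a variant of the construction of compatible
  triangulations~\cite{ass}, and can be done as follows.

  At every corner of a face of $H$ in $Q$, add three vertices close to the
  apex, on the rays that divide the angle into four equal parts. Join them
  consecutively, and to the apex. Along each side of an edge of $H$, join
  the nearest new vertices at its two endpoints. This creates a thin convex
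  quadrilateral, which we split by a diagonal, chosen in the same way in
  both embeddings. Surround each isolated vertex by a small triangle, and
  join it to the three corners. We obtain isomorphic triangulated
  neighborhoods of the two embeddings.

  Because the embeddings are related by a homeomorphism of $Q$ fixing
  $\partial Q$, the isomorphism of neighborhoods extends to a
  piecewise-linear homeomorphism between their complements. Triangulate the
  complements so that this map is linear on every triangle. If this creates
  vertices on the outer side of a triangle of the neighborhood, join them
  to the opposite vertex of that triangle. The two triangulations of $Q$
  are now isomorphic, and the theorem of Bloch, Connelly, and Henderson
  applies.
\end{proof}

\section{Doors Adapted to a Drawing}\label{S:doors}

Let $\Delta$ be a triangulation of $\Omega$ by diagonals, and let $A$ be a
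set of diagonals of $\Delta$ that cuts $\Omega$ into disks. We call the
elements of $A$ \emphdef{doors}, the disks \emphdef{faces}, and the other
diagonals of $\Delta$ \emphdef{inner diagonals}. The triangles of a face $F$
form a tree, in which we choose a \emphdef{root triangle} $\tau_F$. For an
inner diagonal $\delta$ of $F$, the \emphdef{pocket} $F_\delta$ is the part
of $F$ that $\delta$ separates from $\tau_F$.

We say that $A$, with these data, is a \emphdef{system of doors} if every
face $F$ has the following property.
\begin{quote}
  For every finite set $X$ of points in the relative interiors of the sides
  of $F$, there are pairwise disjoint paths in $F$, one from each point of
  $X$ to $\tau_F$. Each path has at most two segments, meets each inner
  diagonal at most once, and stops when it reaches $\tau_F$.
\end{quote}
These paths are the \emphdef{spokes} of $X$. A point on a side of $\tau_F$
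has a trivial spoke. The main result of this section is the following.

\begin{proposition}\label{P:doors}
  There is a system of doors such that every edge of $G_0$ crosses at most
  $32$ doors. The same holds for $G_1$.
\end{proposition}

\subsection{Connecting the Boundary}

Our starting point is a theorem of Asano et al.~\cite{asano}, also stated in
this form in~\cite{krumme}: \emph{given a finite set of points, and finitely
many pairwise disjoint segments avoiding them, there is a straight-line
spanning tree on the points such that every segment crosses at most four
edges of the tree.} We need a version without self-crossings that stays
inside $\Omega$.

\begin{lemma}\label{L:connect}
  There is a set $A_0$ of pairwise non-crossing diagonals such that
  $A_0\cup\partial\Omega$ is connected and every edge of $G_0$ crosses at
  most $10$ elements of $A_0$.
\end{lemma}
\begin{proof}
  Shorten the edges of $G_0$ slightly so that they become disjoint. By
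  general position, this does not change their crossings with the segments
  between points of $P$. Let $T$ be the spanning tree on $P$ given by the
  theorem above.

  Start with $\Theta=\partial\Omega$. As long as $\Theta$ is disconnected,
  some edge of $T$ joins two of its components. That edge contains a
  subsegment whose endpoints lie in different components and whose interior
  avoids $\Theta$. Add this subsegment to $\Theta$. It lies in $\Omega$,
  because each component of $\R^2\setminus\Omega$ has a connected boundary.
  At the end, cutting $\Omega$ along the added segments gives a single
  polygonal disk $W$.

  Say that a corner of $W$ is \emph{marked} if it is located at a point of
  $P$. Every other corner is located in the relative interior of a segment
  of $\Theta$, so its angle is at most $\pi$. Join every two cyclically
  consecutive marked corners by a shortest path in $W$. A shortest path
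  bends only at corners of angle greater than $\pi$. Hence these paths
  consist of diagonals and sides of $\Omega$. Let $A_0$ be the set of
  diagonals that they use. Since the paths form a closed walk through all
  of $P$, the set $A_0\cup\partial\Omega$ is connected.

  This closed walk bounds the relative convex hull of the marked corners in
  $W$~\cite{toussaint}, so it does not cross itself in $W$. Gluing $W$ back
  creates no crossing either. Indeed, a segment of the walk through a point
  of $\Theta\setminus P$ runs along $\Theta$ there, and has no branch of
  $\Theta$ on one of its sides; two such segments cannot cross.

  Finally, $\Theta$ cuts an edge of $G_0$ into at most five segments of
  $W$. Each of them meets the relative convex hull in a connected set, and
  thus meets its boundary at most twice.
\end{proof}

\subsection{Faces and Spokes}

\begin{proof}[Proof of Proposition~\ref{P:doors}]
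  Extend $A_0$ to a triangulation $\Delta$ of $\Omega$. Since
  $A_0\cup\partial\Omega$ is connected, the adjacencies between triangles
  across the diagonals not in $A_0$ form a forest. Root each of its trees
  arbitrarily. The diagonals of $A_0$ cut each edge of $G_0$ into at most
  $11$ \emph{fragments}, and each fragment follows a simple path in the
  forest.

  All elements of $A_0$ are doors, and the root of each tree is a face by
  itself. The other faces are built from the top down. Suppose that a
  diagonal $\beta$ separates a triangle that already belongs to a face from
  a child $\tau$ that does not. We make $\beta$ a door. The parts below
  $\beta$ of the fragments that cross $\beta$ are called \emph{trunks}. We
  create a face $F$, with root triangle $\tau$, consisting of $\tau$ and of
  all triangles met by these trunks.

  A fragment that crosses a door downwards stays in the face it has just
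  entered. Its path in the forest goes up and then down. Applying the
  previous observation in both directions shows that it crosses at most two
  doors. Hence an edge of $G_0$ crosses at most $10+2\cdot11=32$ doors.

  It remains to construct the spokes in a face $F$ as above. The trunks do
  not cross, so they have a left-to-right order, as seen from $\beta$,
  which is their order along every diagonal that they cross. For an inner
  diagonal $\delta$, let $I(\delta)$ be the set of trunks crossing
  $\delta$; by construction it is not empty. The triangle below $\delta$
  has a left side and a right side. If one of them is an inner diagonal
  $\delta'$, then $I(\delta')\subseteq I(\delta)$. If both are, then all
  trunks crossing the left one precede all trunks crossing the right one.

  We treat the pockets adjacent to $\tau_F$ separately. In such a pocket,
  order the points of $X$ from left to right along the boundary. A point
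  $x$ lies on the left or right side of a triangle, whose upper side we
  denote by $\delta_x$. Let $t(x)$ be the first trunk of $I(\delta_x)$ if
  $x$ is on the left side, and the last one otherwise.

  We claim that $x<y$ implies $t(x)\le t(y)$. This is clear if $x$ and $y$
  are on the same side of a triangle. Otherwise, let $\delta$ be the lowest
  inner diagonal whose pocket contains both points. Then $t(x)$ and $t(y)$
  belong to $I(\delta)$. If $x$ is on the left side of the triangle below
  $\delta$, then $t(x)$ is the first trunk of $I(\delta)$. If $y$ is on its
  right side, then $t(y)$ is the last one. In the remaining case, $t(x)$
  crosses the left side and $t(y)$ crosses the right side. This proves the
  claim.

  For each $x$, choose a line $\ell_x$ parallel and very close to $t(x)$.
  Choose the lines along a common trunk to be distinct, and ordered from
  left to right like their points. The spoke of $x$ goes straight from $x$
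  to $\ell_x\cap\delta_x$, and then follows $\ell_x$ up to $\tau_F$. By the
  claim, the spokes meet every inner diagonal in the order of their
  starting points. In each triangle they are therefore segments whose
  endpoints do not interleave, so they are disjoint.
\end{proof}

\subsection{Drawing in a Face with Few Bends}

Let $F$ be a face of a system of doors. The ends of all tangles below avoid
the corners of the disk containing them.

\begin{lemma}\label{L:face}
  Every tangle in $F$ is equivalent to a tangle with at most $7$ segments
  per edge. More precisely, we may require that its part outside $\tau_F$
  consists of any prescribed spokes for its ends.
\end{lemma}
\begin{proof}
  Near $\partial F$, the tangle consists of one short arc at each end.
  Stretch these arcs onto the spokes, pushing everything else into
  $\tau_F$. Then straighten the tangle in $\tau_F$. An edge now has at most
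  $2+3+2$ segments.
\end{proof}

We will also need to draw in the overlay of two systems of doors. A
\emphdef{cell} of $F$ is one of the disks obtained by cutting $F$ along
finitely many non-crossing straight chords.

\begin{lemma}\label{L:cell}
  Every tangle in a cell $C$ of $F$ is equivalent to a tangle with at most
  $31$ segments per edge.
\end{lemma}
\begin{proof}
  For each chord $\gamma$ on the boundary of $C$, let $F^\gamma$ be the
  part of $F$ beyond $\gamma$. Choose a homeomorphism $\psi:C\to F$ that
  fixes $\partial C\cap\partial F$ and maps each such $\gamma$ to the arc
  of $\partial F$ that it cuts off. We may assume that no end of the tangle
  is sent to a corner. Apply Lemma~\ref{L:face} to the image of the tangle,
  and perturb the result so that no vertex or bend lies on a chord.

  Let $N_\gamma\subset C$ be a very thin triangle with base $\gamma$. It is
  met only by the segments that cross $\gamma$. Choose a homeomorphism
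  $\chi:F\to C$ that maps each $F^\gamma\cup N_\gamma$ onto $N_\gamma$, is
  the identity elsewhere, and agrees with $\psi^{-1}$ on $\partial F$. Then
  $\chi\circ\psi$ fixes $\partial C$, so applying $\chi$ gives a tangle
  equivalent to the original one.

  A segment of $F$ meets $C\setminus\bigcup_\gamma N_\gamma$ in at most one
  interval. Thus each edge now consists of at most seven segments outside
  the triangles $N_\gamma$ and at most eight arcs inside them.
  Straightening in these triangles leaves at most $7+3\cdot8=31$ segments.
\end{proof}

\section{Morphing Within a System of Doors}\label{S:morph}

In this section we fix a system of doors $A$. Drawings are assumed to meet
the doors in finitely many crossings, none of which is at a vertex of $G$.
The \emphdef{load} of a drawing is the largest number of crossings of one of
its edges with $A$. Two drawings have the same \emphdef{$A$-type} if one is
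the image of the other under a homeomorphism of $\Omega$ that maps every
door to itself.

A \emphdef{kite} around a door is the union of two very thin triangles
having that door as their base, one on each side. It is a convex
quadrilateral. For a given drawing, we take it so thin that the drawing
meets each half only in straight segments, one for each crossing with the
door.

\subsection{Drawings of the Same Type}

\begin{proposition}\label{P:type}
  Two $k$-drawings of the same $A$-type and of load at most $L$ are
  connected by a $44(k+3L)$-morph.
\end{proposition}
\begin{proof}
  Call the drawings $D$ and $D'$, and let $K=11(k+3L)$. By
  Lemma~\ref{L:convex}, it is enough to connect them by convex moves and
  small perturbations through $K$-drawings.

  \emph{Preparation.}
  The two drawings cross each door in the same order. By a convex move in a
  kite around each door, we make the crossing points of $D$ coincide with
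  those of $D'$. Each crossing creates at most three bends, one of which is
  on the door. Cutting at all bends and all crossings with doors now
  divides each edge of either drawing into at most $k+3L$ straight
  \emph{pieces}. After a perturbation, no endpoint of a piece lies on an
  inner diagonal.

  In each face $F$, the two drawings induce equivalent tangles. Fix spokes
  for their common ends, and let $S_F$ be an equivalent tangle given by
  Lemma~\ref{L:face} for these spokes. We will turn the tangle of $D$ into
  $S_F$, one face at a time, always using at most $11$ segments for each
  piece. Doing the same for $D'$ then proves the proposition.

  \emph{The invariant.}
  For each inner diagonal $\delta$ of $F$, let $N_\delta$ be a very thin
  triangle with base $\delta$, on the side of $\delta$ that contains the
  root. We choose it so that it contains no endpoint of a piece, is met
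  only by the pieces that cross $\delta$, and forms a convex quadrilateral
  with the triangle below $\delta$. We also take the triangles $N_\delta$
  to have disjoint interiors.

  We process the triangles of $F$ other than $\tau_F$, children before
  parents. An inner diagonal is \emph{active} if the triangle below it has
  been processed and the triangle above it has not. We maintain the
  following description of the current tangle.
  \begin{enumerate}
  \item Outside the regions $F_\delta\cup N_\delta$ with $\delta$ active,
    it coincides with $D$.
  \item In $F_\delta$, for $\delta$ active, it consists only of the initial
    parts of the spokes that start in $F_\delta$.
  \item In $N_\delta$, for $\delta$ active, it is a straightened copy of
    the tangle formed by the pieces of $D$ in $F_\delta\cup N_\delta$.
  \end{enumerate}
  Here the endpoints of the pieces are treated as vertices, and the copy in
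  (3) has its ends on the spokes and on the unchanged part of $D$.

  \emph{Processing a triangle.}
  Let $\tau$ be the next triangle, and let $\delta$ be its upper side. Each
  of its two other sides is a side of $F$ or an active diagonal. The
  current tangle therefore meets these two sides exactly where the spokes
  do. A homeomorphism supported in the convex quadrilateral
  $\tau\cup N_\delta$ stretches short arcs at these points onto the spokes
  in $\tau$, and pushes everything else into $N_\delta$. We then straighten
  in $N_\delta$, forgetting all bends introduced earlier. Altogether this
  is one convex move, and it restores the invariant.

  \emph{Counting segments.}
  A piece is straight, so it follows a simple path in the tree of triangles
  of $F$. The pockets of the active diagonals are disjoint subtrees. Hence
  the piece meets at most two of the regions $F_\delta\cup N_\delta$, each
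  in a subsegment containing one of its endpoints. If the piece lies
  entirely in one region, it is drawn with at most $2+3+2$ segments.
  Otherwise, each of these subsegments is drawn with at most three segments
  in $N_\delta$ and two on a spoke, and the rest of the piece is a single
  segment. This makes at most $11$ segments.

  \emph{The root.}
  When all these triangles have been processed, the tangle consists of the
  spokes outside $\tau_F$, just like $S_F$. Removing the spokes does not
  change the combinatorial map of a tangle, so the two tangles in $\tau_F$
  are equivalent. One last convex move, in $\tau_F$, produces $S_F$. Each
  edge of $S_F$ has at most seven segments and replaces at least one piece,
  so the bound still holds.
\end{proof}

\subsection{Passing Through a Door}

An \emphdef{arc system} is the image of a set of non-crossing diagonals
under a homeomorphism of $\Omega$; its arcs are labeled by these diagonals.
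A \emphdef{slide} replaces one arc $a$ of the system with an arc $a'$ that
meets $a$ exactly at their two common endpoints. We require that $a\cup a'$
bounds a disk in $\Omega$ that meets $\partial\Omega$ and the other arcs
only at these endpoints. A slide is induced by a homeomorphism of $\Omega$
that fixes the other arcs.

\begin{lemma}\label{L:slide}
  Let $A'$ be obtained from $A$ by sliding a door $\alpha$ to an arc
  $\alpha'$, and let $\varphi$ be a homeomorphism of $\Omega$ mapping $A'$
  to $A$, respecting the labels. Let $E$ be a drawing in which every edge
  crosses $A$ at most $L$ times and $A'$ at most $L$ times. Then there are
  two $7(2L+1)$-drawings, of the $A$-types of $E$ and of $\varphi(E)$
  respectively, that differ by a convex move.
\end{lemma}
\begin{proof}
  Let $R$ be the disk between $\alpha$ and $\alpha'$, and let $F$ be the
  face containing it. The arcs of $A\cup\{\alpha'\}$ cut each edge of $E$
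  into at most $2L+1$ parts. Set aside the tangle in $R$. Identify the
  closure of $F\setminus R$ with $F$, by a homeomorphism that maps
  $\alpha'$ to $\alpha$ and fixes the other sides. We now have one tangle
  in each face, and we apply Lemma~\ref{L:face} to all of them.

  These tangles match along every door except $\alpha$. On the side of
  $\alpha$ where $R$ was, the ends correspond to the crossings of $E$ with
  $\alpha'$. On the opposite side, they correspond to the crossings of $E$
  with $\alpha$. (The two sides may belong to the same face.) Take a kite
  $N^+\cup N^-$ around $\alpha$, with $N^+$ on the side of $R$. It is so
  thin that each half contains only one straight segment for each end on
  its side.

  If we replace the segments in $N^+$ with a straightened copy of the
  tangle in $R$, everything matches and we obtain a drawing of the $A$-type
  of $E$. If instead we replace the segments in $N^-$ with such a copy, we
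  obtain a drawing of the $A$-type of $\varphi(E)$. In both drawings, each
  part of an edge has at most seven segments. They agree outside the kite
  and induce equivalent tangles inside it, so they differ by a convex move.
\end{proof}

\section{Reconciling Two Systems of Doors}\label{S:swap}

Let $A$ and $B$ be systems of doors given by Proposition~\ref{P:doors} for
$G_0$ and $G_1$, respectively. Recall that $f(G_0)=G_1$. Every edge of $G_0$
thus crosses $A$ at most $32$ times and $f^{-1}(B)$ at most $32$ times. Set
$L=64$. The last ingredient of the proof is purely topological.

\begin{proposition}\label{P:swap}
  There is a homeomorphism $g$ of $\Omega$ with the following properties.
  \begin{enumerate}
  \item Every edge of $g(G_0)$ crosses $A\cup B$ at most $L$ times, and
    avoids the crossings between $A$ and $B$.
  \item There are sequences of slides from $A$ to $g^{-1}(A)$, and from
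    $f^{-1}(B)$ to $g^{-1}(B)$, in which every arc system crosses every
    edge of $G_0$ at most $L$ times.
  \end{enumerate}
\end{proposition}

\subsection{Exchanging Bigons}

We regard the points of $P$ and the point at infinity as marked points of
the sphere, and consider simple arcs joining two distinct marked points. A
common endpoint does not count as a crossing. A \emphdef{bigon} is a disk
bounded by one subarc of each of two arcs, with no marked point in its
interior, whose corners are two crossings, or one crossing and one common
endpoint. We use the following standard facts; see Farb and
Margalit~\cite[Section~1.2.7 and Lemma~2.9]{fm}.
\begin{itemize}
\item Two transverse arcs that form no bigon are in \emph{minimal position}:
  no isotopy reduces their number of crossings. Two isotopic arcs that do
  not cross bound a disk with no marked point in its interior.
\item Consider two labeled families of arcs. Suppose that, in each family,
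  the arcs are pairwise non-isotopic, pairwise in minimal position, and no
  three cross pairwise. If corresponding arcs are isotopic, then an ambient
  isotopy fixing the marked points takes the first family to the second.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{P:swap}]
  Start with $\cA=A$ and $\cB=f^{-1}(B)$. After composing $f$ with a small
  homeomorphism preserving $G_0$, we may assume that $\cA$ and $\cB$ are
  transverse and that their crossings are not on $G_0$. We will modify both
  systems by slides, keeping $G_0$ fixed. We maintain the invariant that
  \emph{every edge of $G_0$ has at most $L$ crossings with $\cA$ and $\cB$
  together}.

  Suppose that there is a bigon, and choose one that is minimal under
  inclusion. Let it be bounded by $a\in\cA$ and $b\in\cB$. It lies in
  $\Omega$, since no side of $\Omega$ can cross its boundary or be
  contained in it. Its interior meets no arc. Indeed, an arc of $\cA$ could
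  enter and leave only through the side on $b$ or at a marked corner, and
  would then cut off a smaller bigon; the same holds for $\cB$.

  Exchange the two sides of the bigon. More precisely, let $a'$ run very
  close to $a$, on the side of the bigon, and make a detour just outside
  the bigon along its side on $b$. Define $b'$ symmetrically. Replacing $a$
  with $a'$ is a slide of $\cA$, and replacing $b$ with $b'$ is a slide of
  $\cB$. The crossings at the corners of the bigon disappear, and no new
  crossing is created. Away from these corners, $a'\cup b'$ is a small
  perturbation of $a\cup b$. Hence each edge of $G_0$ crosses $a'$ and $b'$,
  in total, exactly as often as it crossed $a$ and $b$. The invariant is
  preserved, and after finitely many exchanges there is no bigon left.

  Next, consider a diagonal that belongs to both $A$ and $B$. The
  corresponding arcs $a\in\cA$ and $b\in\cB$ are isotopic and in minimal
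  position, so they bound a disk with no marked point in its interior. Any
  other arc of $\cB$ is disjoint from $b$. By minimal position it is also
  disjoint from $a$, and it cannot lie in the disk because it has a
  different pair of endpoints. The same is true of the sides of $\Omega$.
  We can therefore slide $b$ onto $a$. After doing this for all common
  diagonals, every edge of $G_0$ still meets the union of the two systems
  at most $L$ times.

  Now compare two families of arcs. The first consists of the arcs of
  $\cA\cup\cB$ and the sides of $\Omega$. The second consists of the
  segments of $A\cup B$ and the sides of $\Omega$. Corresponding arcs are
  isotopic, because $f$ is isotopic to the identity and slides preserve
  isotopy classes. In each family, distinct arcs have distinct pairs of
  endpoints, and among any three arcs there are two that do not cross.
  Neither family has a bigon: for the first this holds by construction, and
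  for the second because its arcs are straight. So there is a homeomorphism
  $g$ that maps the first family to the second, respecting the labels. It
  preserves $\Omega$ and each of its sides, and we can adjust it near
  $\partial\Omega$ so that it fixes $\partial\Omega$ pointwise. The final
  systems are $g^{-1}(A)$ and $g^{-1}(B)$, and both assertions follow.
\end{proof}

\subsection{End of Proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  Let $g$ be given by Proposition~\ref{P:swap}. The doors of $B$ cut the
  faces of $A$ into cells. Each edge of $g(G_0)$ is divided into at most
  $L+1=65$ parts, each contained in one cell. Apply Lemma~\ref{L:cell} in
  every cell. We obtain a $k$-drawing $Z$, with $k=31\cdot65=2015$, that
  has both the $A$-type and the $B$-type of $g(G_0)$.

  We first morph $G_0$ to $Z$. Let
  $A=\cA_0,\cA_1,\dots,\cA_m=g^{-1}(A)$ be the first sequence of slides in
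  Proposition~\ref{P:swap}. Choose homeomorphisms $g_i$ of $\Omega$ that
  map $\cA_i$ to $A$, respecting the labels, and put $E_i=g_i(G_0)$. The
  $A$-type of $E_i$ does not depend on the choice of $g_i$. In particular,
  $E_0$ has the $A$-type of $G_0$, and $E_m$ has the $A$-type of $Z$. All
  the $E_i$ have load at most $L$.

  The arc system $g_i(\cA_{i+1})$ is obtained from $A$ by one slide, and
  crosses each edge of $E_i$ at most $L$ times. We apply
  Lemma~\ref{L:slide} to $E_i$, with $\varphi=g_{i+1}\circ g_i^{-1}$. Since
  $7(2L+1)\le k$, it gives $k$-drawings $D_i$ and $D_i'$, of the $A$-types
  of $E_i$ and $E_{i+1}$, that differ by a convex move. In the sequence
  \[
    G_0,\ D_0,\ D_0',\ D_1,\ D_1',\ \dots,\ D_{m-1},\ D_{m-1}',\ Z,
  \]
  any two consecutive drawings either differ by a convex move or have the
  same $A$-type. By Lemma~\ref{L:convex} and Proposition~\ref{P:type}, they
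  are connected by a $c$-morph, because
  \[
    44(k+3L)=44\cdot2207=97108<10^5=c.
  \]
  These morphs can be concatenated, as explained in
  Section~\ref{S:background}.

  The same argument applies to $B$ and the second sequence of slides. That
  sequence starts at $f^{-1}(B)$, which corresponds to the $B$-type of
  $f(G_0)=G_1$. It ends at $g^{-1}(B)$, which corresponds to the $B$-type
  of $Z$. We thus obtain a $c$-morph from $G_1$ to $Z$. Following the first
  morph and then the reverse of the second gives a $c$-morph from $G_0$ to
  $G_1$ in $\Omega\subset U$.
\end{proof}

\section{Conclusion}

A bounded subdivision of the edges removes every geometric obstruction to
morphing among obstacles. The smallest valid constant is at least $2$, by
the example in the introduction, and is certainly far below our bound. In
particular, it remains open whether one bend per edge always suffices, and
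whether the existence of a $2$-morph can be decided in polynomial time.

A second question is algorithmic. Our morph is a sequence of convex moves,
whose number is governed by the number of crossings between $A$ and
$f^{-1}(B)$. The main step towards a polynomial-time construction would be
to compute a homeomorphism $f$ for which this number is polynomial.

Finally, one can ask the same question for geodesic embeddings among
obstacles on flat or hyperbolic surfaces. The exchange argument of
Section~\ref{S:swap} is topological, and the moves of Section~\ref{S:morph}
are local. A constant independent of the surface would require a substitute
for the spanning tree used in Lemma~\ref{L:connect}.

\end{document}
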